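\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}

\newcommand{\add}{{\rm add}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\StHom}{\underline{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\modcat}[1]{#1\mbox{{\rm -mod}}}
\newcommand{\stmodcat}[1]{#1\mbox{{\rm -\underline{mod}}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
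\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Lifting stable equivalences of Morita type\\ for algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Xi proved that, over an algebraically closed field, a stable equivalence of Morita type lifts to a derived equivalence if the Frobenius parts of the algebras are representation-finite. We show that it is enough for one of the Frobenius parts to be of polynomial growth. In particular, all stable equivalences of Morita type between self-injective algebras of domestic or tubular type are induced by derived equivalences. The algebras need not be symmetric or standard, and the characteristic is arbitrary. As a consequence, the Auslander-Reiten conjecture on non-projective simple modules holds for stable equivalences of Morita type between arbitrary algebras of polynomial growth. The lifting theorem becomes false if polynomial growth is weakened to tameness.
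\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Rickard \cite{Ri91}, a standard derived equivalence of self-injective algebras induces a stable equivalence of Morita type. Passing in the opposite direction is harder, and not always possible. When it is possible, all derived invariants become available. Among them is the number of simple modules, which is the subject of the \emph{Auslander-Reiten conjecture}: the number of non-projective simple modules should be a stable invariant (see \cite{ARS}). So one would like to answer the following question.

\medskip
{\bf Question.} {\it For which algebras $A$ does every stable equivalence of Morita type starting from $A$ lift to a derived equivalence?}

\medskip
Assume that the ground field is algebraically closed. Representation-finite self-injective algebras have this property. This was shown in most cases by Asashiba \cite{As}, and in the remaining ones by Dugas \cite{Du14} and by Chan, Koenig and Liu \cite{CKL}; see Li and Liu \cite{LL1} for stable equivalences not assumed to be of Morita type. Hu and Xi \cite{HX2} reduced the problem for an arbitrary algebra to its Frobenius part, a self-injective algebra of the form $eAe$. They obtained the lifting property for all algebras with representation-finite Frobenius part.

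For representation-infinite self-injective algebras, the available results mostly compare equivalence classes of algebras, and do not lift a given functor. Zhou and Zimmermann \cite{ZZ} showed that derived equivalence and stable equivalence of Morita type give the same classification of weakly symmetric domestic algebras and, up to undetermined scalars, of the other weakly symmetric algebras of polynomial growth. Recently, Li, Chen, Liu and Xing \cite{LCLX} proved the corresponding statement for Brauer graph algebras. They point out that the lifting question of \cite{CKL} is known to have a positive answer only for the class of representation-finite self-injective algebras. Simple-minded systems over domestic Brauer graph algebras are studied in \cite{Zh}.

Our main result moves the boundary from finite representation type to polynomial growth. The terminology is recalled in Section \ref{sec2}.

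\begin{Theo}\label{main}
Let $A$ and $B$ be finite-dimensional algebras over an algebraically closed field, neither having a semisimple direct summand. Assume that the Frobenius part of $A$ is of polynomial growth. Then each stable equivalence of Morita type $\stmodcat{A}\ra\stmodcat{B}$ lifts to an iterated almost $\nu$-stable derived equivalence.
\end{Theo}

Representation-finite algebras and domestic algebras are of polynomial growth. In the usual hierarchy
$$\mbox{finite}\ \subset\ \mbox{domestic}\ \subset\ \mbox{polynomial growth}\ \subset\ \mbox{tame},$$
Theorem \ref{main} is best possible, since the conclusion fails for the group algebra of the dihedral group of order $8$ in characteristic $2$ (see Section \ref{sec6}).

\begin{Koro}\label{cor}
Let $A$ and $B$ be finite-dimensional algebras over an algebraically closed field, neither having a semisimple direct summand.

$(1)$ Suppose that $A$, or merely its Frobenius part, is of polynomial growth. If $A$ and $B$ are stably equivalent of Morita type, then they have equally many isomorphism classes of non-projective simple modules.

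$(2)$ Suppose that $A$ is self-injective of polynomial growth. Then $A$ and $B$ are stably equivalent of Morita type if and only if they are derived equivalent.
\end{Koro}

The frame of the proof is the induction of Hu and Xi: a simple module that is sent to a simple module can be removed by passing to an idempotent subalgebra. In finite type, they find such a module by inspecting configurations on Dynkin translation quivers. Our second result supplies this step in infinite type, and its proof occupies most of the paper.

\begin{Theo}\label{common}
Let $A$ and $B$ be connected, representation-infinite, self-injective algebras of polynomial growth over an algebraically closed field, and let $\Phi:\stmodcat{A}\ra\stmodcat{B}$ be a stable equivalence of Morita type. Then there are stable equivalences $\Psi:\stmodcat{A'}\ra\stmodcat{A}$ and $\Psi':\stmodcat{B}\ra\stmodcat{B'}$, induced by standard derived equivalences, such that $\Psi'\Phi\Psi$ sends some simple module to a simple module.
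\end{Theo}

We rely on Skowro\'nski's structure theorem for self-injective algebras of polynomial growth, quoted as Theorem \ref{structure} below. It allows us to regard simple modules as shifted sheaves on a weighted projective line. In most cases we then construct derived equivalences that lower the ranks of these sheaves. In the three remaining tubular cases we use a counting argument.

The paper is organized as follows. Section \ref{sec2} contains the results that we quote on lifting and on weighted projective lines. In Section \ref{sec3} we show that non-standard algebras have the same numerical data as their standard forms, and we locate the simple modules. Theorem \ref{common} is proved in Section \ref{sec4}, and Theorem \ref{main} in Section \ref{sec5}. Section \ref{sec6} gives examples and questions.

\section{Preliminaries}\label{sec2}

In this section, we fix notation and state the known results to be used.

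\subsection{Liftable stable equivalences}

The field $k$ is algebraically closed. Algebras and modules are finite-dimensional, and algebras are taken to be basic. We do not distinguish between isomorphic objects when we speak of sets of objects.

For a self-injective algebra $A$, the stable category $\stmodcat{A}$ is triangulated with shift $\Omega^{-1}$. The Nakayama functor $\nu$ and the Auslander-Reiten translation $\tau$ satisfy $\tau\simeq\Omega^2\nu$. Stable equivalences of Morita type between self-injective algebras are triangle equivalences, so they commute with $\Omega$, $\tau$ and $\nu$ on objects. A non-zero map between a simple module and an indecomposable non-projective module, in either direction, remains non-zero in $\stmodcat{A}$.

An algebra derived equivalent to a self-injective algebra is self-injective \cite{AR}, and a derived equivalence between such algebras induces a stable equivalence. We call a stable equivalence between self-injective algebras \emph{liftable} if it is induced by a standard derived equivalence, that is, one given by a two-sided tilting complex. Liftable equivalences are of Morita type \cite{Ri91}. They are closed under composites and quasi-inverses, and they include $\Omega$, $\nu$ and $\tau$.

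Now let $A$ be arbitrary. An idempotent $e$ is \emph{$\nu$-stable} if $\add(\nu Ae)=\add(Ae)$. Then $eAe$ is self-injective, and it has no semisimple direct summand if $A$ has none. The \emph{Frobenius part} of $A$ is $eAe$ for a $\nu$-stable idempotent $e$ with $\add(Ae)$ as large as possible. Almost $\nu$-stable derived equivalences were introduced in \cite{HX1}; each of them induces a stable equivalence. A stable equivalence \emph{lifts to an iterated almost $\nu$-stable derived equivalence} if it is a composite of such induced equivalences and their quasi-inverses. For self-injective algebras, this just means that it is induced by a derived equivalence. We need these notions only through the following theorem. (Numbers of results refer to the arXiv version of \cite{HX2} from December 2014.)

\begin{Theo}[Hu and Xi]\label{HX}
Let $\Phi:\stmodcat{A}\ra\stmodcat{B}$ be a stable equivalence of Morita type between algebras without semisimple direct summands.

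$(1)$ If $\Phi$ sends all simple modules to simple modules, then it is induced by a Morita equivalence.

$(2)$ Let $e\in A$ and $f\in B$ be $\nu$-stable idempotents such that $\Phi$ gives a bijection between the simple modules annihilated by $e$ and those annihilated by $f$. Then $\Phi$ restricts to a stable equivalence of Morita type between $eAe$ and $fBf$. If the restriction is induced by a derived equivalence, then $\Phi$ lifts to an iterated almost $\nu$-stable derived equivalence.

$(3)$ The conclusions of $(2)$ hold when $eAe$ and $fBf$ are the Frobenius parts of $A$ and $B$.

$(4)$ If the Frobenius part of $A$ is representation-finite, then $\Phi$ lifts to an iterated almost $\nu$-stable derived equivalence.
\end{Theo}

In \cite{HX2}, part (1) is Proposition 3.2, part (2) is Lemma 3.3 together with Theorem 1.3, part (3) is Corollary 4.4, and part (4) is Theorem 1.1. Part (1) goes back to Linckelmann \cite{Lin}, and the restriction in (3) to Dugas and Mart\'inez-Villa \cite{DM}.

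Suppose that a stable equivalence $\Phi$ of Morita type between self-injective algebras without semisimple direct summands is induced by some derived equivalence. Then $\Phi$ is liftable. Indeed, by \cite{Ri91} there is a standard derived equivalence with the same tilting complex. If it induces $\Phi'$, then $(\Phi')^{-1}\Phi$ preserves simple modules, and Theorem \ref{HX}(1) applies.

To construct derived equivalences, we use Al-Nofayee's extension \cite{Al} of a theorem of Rickard \cite{Ri02}.

\begin{Theo}\label{smc}
Let $A$ be self-injective. Suppose that $X_1,\dots,X_s$ generate $\Db{A}$ as a thick subcategory, are permuted by $\nu$, and satisfy
$$\dim\Hom(X_i,X_j)=\delta_{ij},\qquad \Hom(X_i,X_j[m])=0\quad\mbox{for } m<0.$$
Then there is a standard derived equivalence $\Db{A}\ra\Db{A'}$ which sends $X_1,\dots,X_s$ to a complete set of simple $A'$-modules.
\end{Theo}

An algebra is of \emph{polynomial growth} if there is an $m$ such that, for each $d\geq2$, almost all indecomposable modules of dimension $d$ lie in at most $d^m$ one-parameter families. Stable equivalences preserve this property \cite{KZ}. It also passes from $A$ to $eAe$. Indeed, an indecomposable $eAe$-module $N$ equals $eM$ for the indecomposable $A$-module $M=Ae\otimes_{eAe}N$, and $\dim M\leq\dim A\cdot\dim N$.

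A stable equivalence of Morita type between algebras without semisimple direct summands is a product of such equivalences between their blocks \cite{Liu}. We denote by $\sP$ the class of connected, representation-infinite, self-injective algebras of polynomial growth. Thus $\sP$ is closed under derived equivalences, and under stable equivalences of Morita type to self-injective algebras without semisimple direct summands.

\begin{Def}
For $A\in\sP$, let $\sM(A)$ be the set of indecomposable objects of $\stmodcat{A}$ which are sent to a simple module by some stable equivalence of Morita type to an algebra in $\sP$. Let $\sL(A)\subseteq\sM(A)$ consist of those for which the equivalence can be chosen liftable.
\end{Def}

Both sets are stable under $\tau^{\pm1}$ and $\Omega^{\pm1}$. Stable equivalences of Morita type preserve $\sM$, and liftable ones preserve $\sL$. Theorem \ref{common} says that $\Phi(\sL(A))\cap\sL(B)\neq\emptyset$.

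\begin{Lem}\label{nakayama}
If $A\in\sP$ and $X\in\sM(A)$, then $\tau X\not\simeq\nu^bX$ for all $b\in\ZZ$.
\end{Lem}

{\it Proof.} We may assume that $X$ is simple. If $\tau X\simeq\nu^bX$, then every module $S$ in the $\tau$-orbit of $X$ is simple. For a minimal projective presentation $P_1\ra P_0$ of $S$, the module $\nu P_1$ is the injective envelope of $\tau S$. So $\rad P_0$ has top $\tau S$. Hence no arrow of the quiver of $A$ leaves this $\tau$-orbit, and the corresponding projective modules are uniserial. The quiver of a connected self-injective algebra is strongly connected. So $A$ is a Nakayama algebra, and therefore representation-finite, a contradiction. $\square$

\subsection{Weighted projective lines}

Let $\cH$ be the category of coherent sheaves on a weighted projective line $\XX$ with weights $p_1,\dots,p_t\geq2$, where $t\geq0$. Put $\sD=\Db{\cH}$. The group $K_0(\sD)$ is free of rank $n=2+\sum(p_i-1)$, and its Euler form is denoted by $\chi$. We write $\Hom^*(X,Y)=\bigoplus_j\Hom_{\sD}(X,Y[j])$. An object $E$ is \emph{exceptional} if $\Hom^*(E,E)=k$. A sequence of such objects $E_i$ is \emph{exceptional} if $\Hom^*(E_j,E_i)=0$ for $j>i$. A \emph{wide} subcategory of $\cH$ is one closed under kernels, cokernels and extensions. The thick subcategory of $\sD$ that it generates consists of the complexes with cohomology in it. The following facts can be found in \cite{GL,LM93,LM00,Me}.

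\smallskip
(W1) The category $\cH$ is hereditary, and $\Ext^1(X,Y)\simeq D\Hom(Y,\tau X)$. An indecomposable sheaf is a bundle or a torsion sheaf. The torsion sheaves form a uniserial category, consisting of mutually orthogonal tubes. There are $t$ \emph{exceptional} tubes, of ranks $p_i$, and all others have rank one. The mouth of a tube consists of simple sheaves $Y$, and the sum $\delta$ of their classes is independent of the tube. For a bundle $E$, the functor $\Hom(E,-)$ is exact on torsion sheaves, and in each tube
$$\sum_Y\dim\Hom(E,Y)=\sum_Y\dim\Ext^1(Y,E)=\rk E,\qquad \Hom(Y,E)=0=\Ext^1(E,Y).$$
Autoequivalences of $\cH$ preserve the rank and $\delta$.

\smallskip
(W2) An exceptional sequence of length $n$ generates $\sD$, and its classes form a basis of $K_0(\sD)$.

\smallskip
(W3) (H\"ubner and Lenzing) For an exceptional bundle $E$, the category $E^{\perp}=\{X\in\cH\mid\Hom^*(E,X)=0\}$ is the module category of a hereditary algebra. By \cite{CB93}, the wide subcategory generated by an exceptional sequence in $E^{\perp}$ is therefore a length category with finitely many simple objects, all of them exceptional.

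\smallskip
(W4) If $\XX$ is domestic, then every triangle autoequivalence of $\sD$ sends $\cH$ to a shift of $\cH$. The $\tau$-periodic indecomposable objects are the shifts of torsion sheaves.

\smallskip
(W5) Let $\XX$ be tubular, that is, of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Then $n=6,8,9,10$, respectively. Let $p$ be the largest weight. Then $\tau^p=1$, and the quadratic form $\chi(x,x)$ is positive semidefinite, with the $\tau$-fixed classes as its radical. The map $v=(\rk,\deg):K_0(\sD)\ra\ZZ^2$ is onto, and
$$\sum_{j=0}^{p-1}\chi(\tau^jx,y)=\det(v(x),v(y)).$$
Each indecomposable $X\in\sD$ has a \emph{phase} $\varphi(X)\in\mathbb{R}$. This is the angle of $v(X)$, measured in half-turns with respect to a chosen inner product on $\mathbb{R}^2$. It is normalized so that $\cH$ has phases in $(0,1]$, torsion sheaves have phase $1$, and $\varphi(X[1])=\varphi(X)+1$. If $\Hom(X,Y)\neq0$, then $\varphi(X)\leq\varphi(Y)\leq\varphi(X)+1$. A triangle autoequivalence $u$ induces an element $\bar u\in{\rm SL}_2(\ZZ)$, and it acts on phases by an increasing lift of the action of $\bar u$ on rays. Every phase that occurs can be moved to $1$ by an autoequivalence. In particular, if $X$ is at the mouth of a tube of rank $r$, then $v(X)$ is $p/r$ times a primitive vector.

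\section{Self-injective algebras of polynomial growth}\label{sec3}

Two self-injective algebras $A$ and $\bar A$ are \emph{socle equivalent} if $A/\soc A\simeq\bar A/\soc\bar A$. We quote the following theorem from \cite{Sk06}; see also \cite{BES} and \cite[Section 2]{SY}. The case of standard algebras is due to \cite{Sk89}.

\begin{Theo}[Skowro\'nski]\label{structure}
Each $A\in\sP$ is socle equivalent to an orbit algebra $\bar A=R/G$. Here $R$ is the repetitive category of a tilted algebra of Euclidean type or of a tubular algebra, and $G=\langle g\rangle$ is an infinite cyclic group of automorphisms of $R$, acting freely on objects with finitely many orbits. The first alternative occurs precisely when $A$ is domestic. If $A$ is standard, one can take $\bar A=A$.
\end{Theo}

\subsection{Socle equivalent algebras}

Socle equivalent algebras need not be stably equivalent. We show that they nevertheless share the data needed in this paper.

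Let $A$ be self-injective without semisimple direct summands, and put $C=A/\soc A$. Let $e_i$ be the primitive idempotents of a decomposition of $1$, with simple modules $S_i$. The \emph{Nakayama permutation} $\rho$ is defined by $\soc Ae_i\simeq S_{\rho(i)}$. The indecomposable non-projective $A$-modules are exactly the indecomposable $C$-modules. The almost split sequences of $A$ are those of $C$ together with
\begin{equation}\label{ass}
0\lra\rad Ae_i\lra\rad Ce_i\oplus Ae_i\lra Ce_i\lra0,
\end{equation}
where $\rad Ae_i$ is the injective envelope of $S_{\rho(i)}$ over $C$ (see \cite{ARS}). Hence $C$ and $\rho$ determine $\tau$ on objects, as well as the stable Auslander-Reiten quiver.

\begin{Lem}\label{socle}
Let $A_0$ and $A_1$ be tame self-injective algebras without semisimple direct summands, having the same quotient $C$ and the same permutation $\rho$. Let $X$ and $Y$ be indecomposable $C$-modules with $\tau Y\not\simeq Y$. Then
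$$\Omega_{A_0}Y\simeq\Omega_{A_1}Y,\qquad\nu_{A_0}Y\simeq\nu_{A_1}Y,\qquad\dim\StHom_{A_0}(X,Y)=\dim\StHom_{A_1}(X,Y).$$
\end{Lem}

{\it Proof.} The socles of $A_0$ and $A_1$ are isomorphic to the same semisimple $C$-bimodule $N$, determined by $\rho$. So $A_j=C\oplus N$, with multiplication given by a Hochschild $2$-cocycle $c_j$. We choose these cocycles normalized relative to $\bigoplus ke_i$. For $t\in k$, let $A_t$ be the algebra given by $(1-t)c_0+tc_1$. The set $U$ of those $t$ for which both the left and the right socle of $A_t$ equal $N$ is open in $k$, and it contains $0$ and $1$. For $t\in U$, the algebra $A_t$ is self-injective with permutation $\rho$, by Nakayama's criterion. So $\tau$ does not depend on $t\in U$. Neither do the dimensions of projective covers and injective envelopes of $C$-modules over $A_t$.

Fix a bound $b$. Among the indecomposable $C$-modules not fixed by $\tau$, let $\mathcal Y$ consist of those whose projective cover has dimension at most $b$. Define $\mathcal Z$ in the same way with injective envelopes. Over a tame algebra, almost all indecomposable modules of a given dimension are fixed by $\tau$ \cite{CB88}. So both sets are finite. For each $t\in U$, the syzygy $\Omega_t$ over $A_t$ is a bijection $\mathcal Y\ra\mathcal Z$.

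Let $Y\in\mathcal Y$. The projective cover of $Y$ over $A_t$ has an underlying linear map independent of $t$. The action of $C$ on its kernel depends polynomially on $t$. Thus $t\mapsto\Omega_tY$ is a morphism from the irreducible variety $U$ to a variety of $C$-modules, and its image meets only finitely many orbits. Hence there is a $t_0\in U$ such that $\Omega_tY$ is a degeneration of $\Omega_{t_0}Y$ for all $t\in U$ and $Y\in\mathcal Y$. It follows that $\dim\End(\Omega_tY)\geq\dim\End(\Omega_{t_0}Y)$, with equality only if the two modules are isomorphic. But
$$\sum_{Y\in\mathcal Y}\dim\End(\Omega_tY)=\sum_{Z\in\mathcal Z}\dim\End(Z)$$
is independent of $t$. So $\Omega_tY\simeq\Omega_{t_0}Y$ for all $t$ and $Y$. As $b$ was arbitrary, this proves the first assertion.

The second assertion follows from $\nu\simeq\tau\Omega^{-2}$. For the third, let $P_t$ be the projective cover of $Y$ over $A_t$, and use the exact sequence
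$$0\lra\Hom_C(X,\Omega_tY)\lra\Hom_{A_t}(X,P_t)\lra\Hom_C(X,Y)\lra\StHom_{A_t}(X,Y)\lra0.$$
The dimension of $\Hom_{A_t}(X,A_te_i)$ is the multiplicity of $S_{\rho(i)}$ in $X$. So the dimensions of the first three terms do not depend on $t$. $\square$

\begin{Lem}\label{perm}
In Theorem {\rm\ref{structure}}, the algebra $\bar A$ can be chosen with the same Nakayama permutation as $A$.
\end{Lem}

{\it Proof.} This is clear if $A$ is standard. The non-standard domestic algebras in $\sP$ are the algebras $\Omega(T)$ described in \cite[Section 2]{BHS}. They are weakly symmetric, and are socle equivalent to weakly symmetric orbit algebras of Euclidean type \cite{BS}. So both permutations are trivial.

In the tubular case, let $\bar\rho$ be the permutation of $\bar A$, and let $I_j$ be the injective envelope of $S_j$ over $C$. Then $I_{\rho(i)}/\soc I_{\rho(i)}\simeq\rad Ce_i\simeq I_{\bar\rho(i)}/\soc I_{\bar\rho(i)}$. By (\ref{ass}), the vertices $I_{\rho(i)}$ and $I_{\bar\rho(i)}$ have the same direct successors in the stable Auslander-Reiten quiver of $\bar A$. This quiver consists of tubes \cite{Sk89}, and a vertex of a tube is determined by its direct successors. So $\rho=\bar\rho$. $\square$

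\subsection{Models of the stable category}

Let $A\in\sP$, and choose $\bar A=R/G$ as in Lemma \ref{perm}. The category $R$ is connected, and its quiver has no oriented cycles. It is locally support-finite \cite{ANS,NS}, so the push-down functor $\pi:\modcat{R}\ra\modcat{\bar A}$ is a dense Galois covering \cite{DS}. This functor is exact, and it preserves simple modules, projective modules and almost split sequences. By \cite{Ha} and \cite{GL}, there is a triangle equivalence
$$\stmodcat{R}\simeq\sD=\Db{\cH}$$
for a domestic or tubular weighted projective line $\XX$. On objects, the Nakayama functor of $R$ becomes $\nu=\tau[2]$. It has $n$ orbits on the set $\cS$ of simple $R$-modules.

We call these data a \emph{model} of $A$, and identify $\stmodcat{R}$ with $\sD$. We may change the identification by an autoequivalence of $\sD$. In this way any given tube of $\sD$ can be made a tube of torsion sheaves.

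The push-down of a module without projective summands is a $C$-module, and hence an $A$-module. So $\pi$ gives a bijection from the $G$-orbits of indecomposable objects of $\sD$ to the indecomposable objects of $\stmodcat{A}$. This bijection respects the stable Auslander-Reiten quivers, and it sends $\cS/G$ to the set of simple $A$-modules.

Let $\Gamma$ be the group generated by $g$ and $\nu$, acting on isomorphism classes of objects of $\sD$. It is abelian and preserves $\cS$. The model is called \emph{elliptic} if $\XX$ is tubular and $\bar g\neq\pm1$. The algebra $A$ is called \emph{elliptic} if it has an elliptic model.

\begin{Lem}\label{degree}
There is a homomorphism $d:\Gamma\ra\mathbb Q$ with $d(\nu)=2$ and $d(g)\neq0$ such that the following hold.

$(1)$ If the model is not elliptic, then $d(u)\in\ZZ$ and $u(\cH)=\cH[d(u)]$ for all $u\in\Gamma$.

$(2)$ If the model is elliptic, then $\bar g$ has order $3$, $4$ or $6$. If phases are measured with a $\bar g$-invariant inner product, then $\varphi(uX)=\varphi(X)+d(u)$ for all $u\in\Gamma$ and all indecomposable $X$.
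\end{Lem}

{\it Proof.} Since $\cS/G$ is finite, there is a $b>0$ such that $\nu^bS\simeq g^{a(S)}S$ for all $S\in\cS$, with suitable integers $a(S)\neq0$. The element $g^{-a(S)}\nu^b$ fixes $S$, so it permutes the finitely many neighbours of $S$ in the quiver of $R$. As $G$ acts freely, $a(S')=a(S)$ for each neighbour $S'$. Hence $a=a(S)$ is constant.

The simple modules generate $K_0(\sD)$. So $\bar g^a=1$ in the tubular case, and $\bar g$ is a rotation of finite order for a suitable inner product. Now (W4) and (W5) give the homomorphism $d$, and $a\,d(g)=2b\neq0$. $\square$

\medskip
In particular, $G$ acts freely on the tubes of $\sD$. So the tubes of $\stmodcat{A}$ correspond to the $G$-orbits of tubes of $\sD$, and the ranks agree. By Lemma \ref{socle} and the covering property of $\pi$, all indecomposable objects $X,Y\in\sD$ with $\tau Y\not\simeq Y$ satisfy
\begin{equation}\label{cover}
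\begin{gathered}
\dim\StHom_A(\pi X,\pi Y)=\sum_{u\in G}\dim\Hom_{\sD}(X,uY),\\
\Omega_A^{-1}\pi Y\simeq\pi(Y[1]),\qquad\nu_A\pi Y\simeq\pi(\nu Y).
\end{gathered}
\end{equation}

\subsection{Positions of the simple modules}

Fix a model of $A\in\sP$, and put $\cS_i=\{E\in\cH\mid E[i]\in\cS\}$. For $E\in\cS_i$, we say that the simple module $E[i]$ has \emph{level} $i$. We draw an arrow $S\ra S'$ if $\Ext^1_R(S,S')\neq0$. Since $\cH$ is hereditary, an arrow preserves the level or lowers it by one. So the vertices of levels $i-1$ and $i$ form a convex subcategory $\Lambda_i$ of $R$.

The next lemma is a version of the correspondence between simple-minded systems and simple-minded collections in \cite{IJ,CPP}.

\begin{Lem}\label{window}
$(1)$ We have $\Hom^*(\cS_{i-1},\cS_i)=0$, and $\cS_i\cup\cS_{i-1}$ can be ordered into an exceptional sequence of length $n$. Distinct members of $\cS_i$ have no non-zero maps between them.

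$(2)$ The canonical functor $\Db{\Lambda_i}\ra\stmodcat{R}=\sD$ is an equivalence.

$(3)$ Let $Y$ be a simple sheaf in a tube of rank one. The simple summands of the socle of the $R$-module $Y[i]$ are precisely the $E[i]$ with $E\in\cS_i$ a bundle. In particular, each $\cS_i$ contains a bundle.
\end{Lem}

{\it Proof.} (1) For $S,S'\in\cS$ we have $\dim\Hom_{\sD}(S,S')=\delta_{S,S'}$. Let $E\in\cS_{i-1}$ and $E'\in\cS_i$. Then $\Ext^1(E,E')=0$. Since $\tau E\in\cS_{i+1}$, we also get $\Hom(E,E')\simeq D\Ext^1(E',\tau E)=0$. Within one level, $\Ext^1_{\cH}$ agrees with $\Ext^1_R$, and the quiver of $R$ has no oriented cycles. Finally, two consecutive levels contain exactly one member of each $\nu$-orbit in $\cS$.

(2) Let $S$ and $S'$ be simple $\Lambda_i$-modules. The map $\Hom_{\Db{\Lambda_i}}(S,S'[m])\ra\Hom_{\sD}(S,S'[m])$ is bijective for $m>0$ by convexity, and clearly also for $m=0$. For $m<0$, both sides vanish by (1). So the functor is fully faithful. It is dense by (W2).

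(3) An exceptional sheaf does not lie in the tube of $Y$. By (W1), for $E\in\cS_j$ we have $\Hom_{\sD}(E[j],Y[i])\neq0$ exactly when $j=i$ and $E$ is a bundle. $\square$

\medskip
Let $\cW_i$ be the extension closure of $\cS_i$ in $\cH$. It is a wide subcategory with simple objects $\cS_i$. By Lemma \ref{window}(2), $\cW_i[i]$ is identified with the abelian category of $R$-modules whose composition factors have level $i$. In particular, $\cW_i$ has injective envelopes.

We end this section with an observation on tubes. Related results can be found in \cite{CLZ}.

\begin{Lem}\label{mouth}
Let $A\in\sP$. If a tube of $\stmodcat{A}$ meets $\sM(A)$, then it has rank at least two, and its mouth lies in $\sM(A)$. If it meets $\sL(A)$, then its mouth lies in $\sL(A)$.
\end{Lem}

{\it Proof.} After applying an equivalence of the appropriate kind, we may assume that the tube contains a simple module. Choose a model in which it is the image of a tube $\cU$ of torsion sheaves. Then $\cU$ contains an exceptional sheaf, so it has rank at least two. Since $\sL(A)$ is stable under $\tau$ and $\Omega^{\pm1}$, it suffices to find a simple sheaf in some $\cU\cap\cS_i$.

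Take $E\in\cU\cap\cS_i$ of least length, where $i$ is allowed to vary. Suppose that there is an exact sequence $0\ra E'\ra E\ra Y\ra0$ with $Y$ simple and $E'\neq0$. The $R$-module $Y[i]$ has a simple quotient $F[j]$, and necessarily $j\in\{i,i+1\}$. If $j=i$, then $E\ra Y\ra F$ is a non-zero non-isomorphism between members of $\cS_i$, which is impossible.

So $j=i+1$. Then $\Ext^1(Y,F)\neq0$ and $\Hom^*(E,F)=0$. Hence there is a non-zero map $E'\ra F$, and $F\in\cU$. This map is onto. Otherwise, the subsheaf of $F$ whose length exceeds that of the image by one would be a quotient of $E$, contrary to $\Hom(E,F)=0$. Thus $F$ is shorter than $E$, a contradiction. $\square$

\section{From stable equivalences of Morita type to common simple modules}\label{sec4}

In this section, we prove Theorem \ref{common}. The two kinds of models need different arguments.

\subsection{Non-elliptic models: lowering the ranks}

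For a non-elliptic model, let $\Gamma_0$ be the kernel of $d$. This group permutes each $\cS_i$. We call the model \emph{reduced} if, for each $i$, the bundles in $\cS_i$ form a single $\Gamma_0$-orbit. For a finite set of sheaves, $\rk$ denotes the sum of their ranks.

The idea of the next proposition comes from the reductions of length and of rank for exceptional sequences in \cite{Rin,KM}. Here the reduction has to be carried out at all levels at once, and it has to be realized by a derived equivalence of $A$. For other uses of simple-minded collections in lifting problems, see \cite{Ri02,Du15,CKL}.

\begin{Prop}\label{descent}
Suppose that a non-elliptic model of $A\in\sP$ is not reduced. Then there are finite sets $\cS_i'$ of exceptional sheaves and a liftable equivalence $\Psi:\stmodcat{A}\ra\stmodcat{A'}$ with the following properties.

$(1)$ The set $\cS'=\bigcup_i\cS_i'[i]$ is $\Gamma$-stable, and $\Psi\pi$ maps $\cS'/G$ bijectively to the set of simple $A'$-modules.

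$(2)$ $\sum_{i=1}^{|d(g)|}\rk\cS_i'<\sum_{i=1}^{|d(g)|}\rk\cS_i$.
\end{Prop}

{\it Proof.} Choose $\ell$ such that $\cS_\ell$ contains at least two $\Gamma_0$-orbits of bundles. The quiver at level $\ell$ is finite and acyclic. So there is a bundle $E_0\in\cS_\ell$ which cannot be reached from another bundle by a path within this level. Let $\cO$ be the $\Gamma$-orbit of $E_0[\ell]$, and put $\cO_i=\{E\in\cS_i\mid E[i]\in\cO\}$.

For $E\in\cO_i$, let $I_E$ be its injective envelope in $\cW_i$. By the choice of $E_0$, all composition factors of $I_E/E$ in $\cW_i$ are torsion sheaves. So $I_E$ is an exceptional bundle with $\rk I_E=\rk E$, and $\Hom^*(I_E,I_{E'})=0$ for distinct $E,E'\in\cO_i$. Define wide subcategories
$$\cF_i=\add\{I_E\mid E\in\cO_i\},\qquad\cT_i=\mbox{the extension closure of }\cS_i\setminus\cO_i.$$
Then $\Hom^*(\cT_i,\cF_i)=0$. Each $\cS_i\setminus\cO_i$ contains a bundle. This follows from the choice of $\ell$ if $\cO_i\neq\emptyset$, and from Lemma \ref{window}(3) otherwise.

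Let $\cW_i'$ be the wide subcategory generated by $\cT_i$ and $\cF_{i-1}$, and let $\cS_i'$ be its set of simple objects. The whole construction is $\Gamma$-equivariant. We proceed in five steps.

\medskip
(a) {\it Each $\cW_i'$ is a length category, $\cS_i'$ is a finite set of exceptional sheaves, and there are no non-zero maps in $\sD$ between distinct members of $\cS'$.}

\medskip
We claim that $\Hom^*(\cW_i',\cW_{i+1}')=0$. The spaces $\Hom^*(\cT_i,\cT_{i+1})$ and $\Hom^*(\cF_{i-1},\cF_i)$ vanish by Lemma \ref{window}(1), and $\Hom^*(\cT_i,\cF_i)=0$ was noted above. Since $\cT_{i+1}=\tau\cT_{i-1}$, the space $\Hom^*(\cF_{i-1},\cT_{i+1})$ is dual to $\Hom^*(\cT_{i-1},\cF_{i-1})=0$. This proves the claim.

It follows that $\cW_i'\subseteq E^\perp$ for a bundle $E\in\cS_{i-1}\setminus\cO_{i-1}$. Moreover, $\cW_i'$ is generated by the set
\begin{equation}\label{gens}
(\cS_i\setminus\cO_i)\cup\{I_E\mid E\in\cO_{i-1}\},
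\end{equation}
which can be ordered into an exceptional sequence. Now (a) follows from (W3) and the claim.

\medskip
(b) {\it We have $\Hom(\cT_i,\cF_{i-1})\neq0$ for some $i$.}

\medskip
Suppose not. For $S\in\cS$, let $J_S$ be its injective envelope over $R$. Let $S=E[i-1]\in\cO$. The $R$-module $I=I_E[i-1]$ has socle $S$, so $J_S/I\simeq I_E[i]$ in $\sD$. A simple submodule $E'[j]$ of $J_S/I$ has $j\in\{i-1,i\}$. The case $j=i-1$ is excluded because $I_E$ is injective in $\cW_{i-1}$. If $j=i$, then $\Hom(E',I_E)\neq0$, so $E'\in\cO_i$ by our assumption. Thus $J_S/I$ embeds into a direct sum of modules $J_{S'}$ with $S'\in\cO$.

Call a member of $\cS\setminus\cO$ \emph{foreign} if it is a shifted bundle. We show that no $J_S$ with $S\in\cO$ has a foreign composition factor. Otherwise, choose $S\in\cO$ and a submodule $M\subseteq J_S$ with a foreign composition factor, such that the Loewy length of $M$ is minimal. The submodule $I$ contains the socle of $J_S$ and has no foreign factor. So the image of $M$ in $J_S/I$ has a foreign factor and smaller Loewy length. Its image in one of the $J_{S'}$ then contradicts minimality.

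Let $S\in\cO$, and let $S''$ be foreign. Then $\Hom_R(J_S,J_{S''})=0$. Also $\Hom_R(J_{S''},J_S)=0$, since $J_{S''}$ is the projective cover of the foreign module $\nu S''$. Now let $Y$ be a simple sheaf in a tube of rank one, and take a minimal injective copresentation $J^0\ra J^1$ of the $R$-module $Y[\ell]$. By Lemma \ref{window}(3), the socles of $J^0$ and $J^1$ are sums of shifted bundles. So $J^0\ra J^1$ is the direct sum of a part belonging to $\cO$ and a foreign part. Both parts have non-zero kernel, by Lemma \ref{window}(3) and the choice of $\ell$. This contradicts the indecomposability of $Y[\ell]$.

\medskip
(c) {\it The inequality $(2)$ holds.}

\medskip
Each simple object of $\cW_i'$ is a composition factor, in $\cW_i'$, of one of the generators (\ref{gens}). Hence
$$\rk\cS_i'\leq\rk(\cS_i\setminus\cO_i)+\rk\cO_{i-1}.$$
Take $i$ as in (b). The image of a non-zero map from an object of $\cT_i$ to a bundle $I_E\in\cF_{i-1}$ lies in $\cW_i'$ and has positive rank. So some simple object of $\cW_i'$ of positive rank occurs both in $I_E$ and in a member of $\cS_i\setminus\cO_i$. For this $i$, the inequality is strict. All terms are periodic in $i$ with period $|d(g)|$, and summing over a period gives (2).

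\medskip
(d) {\it Representatives of $\cS'$ in $\modcat{R}$.}

\medskip
Let $Z\in\cS_i'$. Since $\Hom^*(\cF_{i-1},\cT_i)=0$, there is a triangle $Z_F\ra Z\ra Z_T\ra Z_F[1]$ in which $Z_F$ has cohomology in $\cF_{i-1}$ and $Z_T$ has cohomology in $\cT_i$. It gives an exact sequence
$$0\lra H^{-1}Z_T\lra H^0Z_F\lra Z\lra H^0Z_T\lra H^1Z_F\lra0$$
in $\cW_i'$. As $Z$ is simple there, we obtain $T\in\cT_i$, $F\in\cF_{i-1}$ and an exact sequence of one of the forms
$$0\ra Z\ra T\ra F\ra0\qquad\mbox{or}\qquad0\ra T\ra F\ra Z\ra0.$$
Put $\epsilon_Z=0$ in the first case and $\epsilon_Z=1$ in the second. The first case occurs exactly when $\Hom(\cF_{i-1},Z)=0$. Here and below, $Z$ is always considered together with its level $i$.

The map $T\ra F$ is an element of $\Ext^1_R(T[i],F[i-1])$. It defines an exact sequence of $\Lambda_i$-modules
$$0\lra F[i-1]\lra N_Z\lra T[i]\lra0,\qquad\mbox{with}\quad N_Z\simeq Z[i-\epsilon_Z]\ \mbox{ in }\sD.$$
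By Lemma \ref{window}(2), $N_Z$ is an indecomposable non-projective $R$-module, so it is determined by $Z$ and $i$. We claim that, for $Z\in\cS_i'$ and $Y\in\cS_j'$ with $\epsilon_Z\leq\epsilon_Y$,
\begin{equation}\label{homs}
\Hom_R(N_Z,N_Y)=\begin{cases}k&\mbox{if }Z[i]=Y[j],\\0&\mbox{otherwise.}\end{cases}
\end{equation}
If $|i-j|\geq2$, the two modules have no common composition factor. If $j=i$, the space equals $\Hom_{\sD}(Z,Y[\epsilon_Z-\epsilon_Y])$ by Lemma \ref{window}(2), and the claim follows from (a).

If $j=i+1$, the image of a map $N_Z\ra N_Y$ has only composition factors of level $i$. So the map is induced by one from the quotient of $N_Z$ in $\cT_i[i]$ to the submodule of $N_Y$ in $\cF_i[i]$. It vanishes because $\Hom(\cT_i,\cF_i)=0$.

If $j=i-1$, a non-zero map yields a simple quotient of $N_Z$ and a simple submodule of $N_Y$, both of level $i-1$. Since $N_Z\in\cH[i-\epsilon_Z]$ and $N_Y\in\cH[i-1-\epsilon_Y]$, this forces $\epsilon_Z=1$ and $\epsilon_Y=0$, which was excluded. So (\ref{homs}) holds.

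\medskip
(e) {\it Construction of $\Psi$.}

\medskip
For a representative $Z[i]$ of each $G$-orbit in $\cS'$, put $X_Z=(\pi N_Z)[\epsilon_Z]\in\Db{A}$. We check the hypotheses of Theorem \ref{smc}. Exceptional objects are not fixed by $\tau$, so (\ref{cover}) applies to the modules $N_Z$. In particular, $\nu_A$ permutes the $X_Z$.

For $m\leq0$, the space $\Hom_{\Db{A}}(X_Z,X_Y[m])$ is $\Ext_A^{m+\epsilon_Y-\epsilon_Z}(\pi N_Z,\pi N_Y)$. If the exponent is $0$, then $\epsilon_Z\leq\epsilon_Y$, and the space is
$$\Hom_C(\pi N_Z,\pi N_Y)=\bigoplus_{u\in G}\Hom_R(N_Z,uN_Y).$$
By (\ref{homs}), it has the required dimension. If the exponent is positive, then $m=0$, $\epsilon_Z=0$ and $\epsilon_Y=1$. In this case $Z[i]$ and $Y[j]$ lie in different $G$-orbits. By (\ref{cover}) and (a),
$$\dim\Ext^1_A(\pi N_Z,\pi N_Y)=\sum_{u\in G}\dim\Hom_{\sD}(Z[i],u(Y[j]))=0.$$

It remains to prove generation. The exact functor $\modcat{\Lambda_i}\ra\modcat{C}\subseteq\modcat{A}$ given by $\pi$ induces a triangle functor $\Db{\Lambda_i}\ra\Db{A}$. In $\Db{\Lambda_i}\simeq\sD$, the thick subcategory generated by the $N_Z$ with $Z\in\cS_i'$ contains $\cT_i[i]$ and $\cF_{i-1}[i-1]$. So the thick subcategory generated by the $X_Z$ contains $\pi S$ for all $S\in\cS\setminus\cO$, and it contains $\pi(I_E[i])$ for all $i$ and all $E\in\cO_i$. The composition factors of $(I_E/E)[i]$ lie outside $\cO$, so it also contains $\pi(E[i])$. Thus it contains all simple $A$-modules.

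Theorem \ref{smc} now gives a standard derived equivalence sending the $X_Z$ to the simple modules of an algebra $A'$. By (\ref{cover}), the image of $X_Z$ in $\stmodcat{A}$ is $\pi(Z[i])$. So the induced stable equivalence $\Psi$ satisfies (1). $\square$

\begin{Prop}\label{nonelliptic}
Let $A\in\sP$, and suppose that no algebra derived equivalent to $A$ is elliptic.

$(1)$ If $X\in\sM(A)$ lies at the mouth of a tube, then $X\in\sL(A)$.

$(2)$ If $\sL(A)$ contains no $\tau$-periodic module, then $\sL(A)=\sM(A)$.
\end{Prop}

{\it Proof.} We begin with a reduction used in both parts. Let $X\notin\sL(A)$ lie at the mouth of a tube of rank at least two. Only finitely many indecomposable modules of a given dimension are not fixed by $\tau$, so $X$ is $\nu$-periodic. Hence the orbit ${\rm Orb}(X)$ of $X$ under $\tau$ and $\Omega$ is finite. Put
$$\|X\|=\sum_{Y\in{\rm Orb}(X)}\ \sum_{S\ {\rm simple}}\dim\StHom_A(Y,S).$$
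Replace the pair $(A,X)$ by its image under a liftable equivalence, chosen so that $\|X\|$ is minimal. Take a model in which $X=\pi\tilde X$ for a simple sheaf $\tilde X$. We claim that this model is reduced.

The preimage of ${\rm Orb}(X)$ in $\sD$ consists of all shifts of the simple sheaves in certain exceptional tubes $\cU_1,\dots,\cU_c$, where $c\geq1$. Since $X\notin\sL(A)$, Lemma \ref{mouth} shows that no $\cS_i$ meets these tubes. By (\ref{cover}) and (W1),
$$\|X\|=c\sum_{i=1}^{|d(g)|}\rk\cS_i.$$
Suppose that the model is not reduced, and take $\Psi$ and $\cS'$ from Proposition \ref{descent}. Since $\pi\cS'\subseteq\sL(A)$, no $\cS_i'$ meets the tubes $\cU_j$ either. The same computation, still carried out in $\stmodcat{A}$, gives $\|\Psi X\|=c\sum_{i=1}^{|d(g)|}\rk\cS_i'<\|X\|$. This contradiction proves the claim.

\smallskip
(1) Suppose that $X\notin\sL(A)$. Its tube has rank at least two by Lemma \ref{mouth}, so we may make the above reduction. The group $\Gamma_0$ permutes the basis $\cS_0\cup\cS_1$ of $K_0(\sD)\otimes\mathbb Q$. The orbit sums form a basis of the space of $\Gamma_0$-invariants, and exactly two of the orbits consist of bundles. So the span $U$ of the other orbit sums has codimension one in the space of invariants of rank zero.

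The latter space contains $\delta$. It also contains the sum $x$ of the classes in the finite orbit $\Gamma_0\tilde X$. Hence $\alpha x+\beta\delta\in U$ for some $(\alpha,\beta)\neq(0,0)$. Both $x$ and $\delta$ are $\chi$-orthogonal to all torsion sheaves in $\cS_0\cup\cS_1$, because these lie outside $\cU_1,\dots,\cU_c$. These sheaves form an exceptional sequence, so $\chi$ is non-degenerate on their span. It follows that $\alpha x+\beta\delta=0$.

Thus $x$ is a multiple of $\delta$, and $\chi(\tilde X,x)=0$. For a simple sheaf $Y$, the number $\chi(\tilde X,Y)$ is $1$ if $Y=\tilde X$, is $-1$ if $Y=\tau\tilde X$, and is $0$ otherwise. So $\tau\tilde X\in\Gamma_0\tilde X$. This gives $\tau X\simeq\nu^bX$ for some $b$, contrary to Lemma \ref{nakayama}.

\smallskip
(2) By (1) and Lemma \ref{mouth}, $\sM(A)$ contains no $\tau$-periodic module. So it suffices to show that each indecomposable module which is not $\tau$-periodic belongs to $\sL(A)$.

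We may assume that $A$ has a reduced model. Indeed, if there is a tube of rank at least two, we apply the reduction to a module at its mouth. Otherwise $n=2$, and each $\cS_i$ is a single bundle by Lemma \ref{window}. Since no simple module is $\tau$-periodic, $\XX$ is domestic and each $\cS_i$ consists of bundles. So $\Gamma_0$ acts transitively on each level. A finite acyclic quiver with a transitive group of automorphisms has no arrows. Hence all arrows of $\Lambda_1$ go from level $1$ to level $0$.

Thus $\Lambda_1$ is hereditary, and each of its simple modules is projective or injective. It is tame, since $\Db{\Lambda_1}\simeq\sD$. So every non-periodic indecomposable object of $\sD$ has the form $\tau^aP[b]$, with $P$ an indecomposable projective $\Lambda_1$-module. Either $P$ or the corresponding injective module $\tau P[1]$ is simple. Therefore $\pi(\tau^aP[b])\in\sL(A)$. $\square$

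\subsection{Elliptic models: counting tubes}

In an elliptic model, $\Gamma$ does not preserve the rank. On the other hand, very few tubes are able to carry a simple module.

\begin{Prop}\label{elliptic}
Let $A\in\sP$ be elliptic. Then only finitely many tubes of $\stmodcat{A}$ meet $\sM(A)$, and more than half of them meet $\sL(A)$.
\end{Prop}

Fix an elliptic model, with phases as in Lemma \ref{degree}(2). If $\bar g$ has order $m_0$, then $d(\Gamma)=\frac{2}{m_0}\ZZ$. So there is an $h\in\Gamma$ with $d(h)=2/m$, where $m\in\{3,4\}$. A half-open interval of length $2$ contains the phases of exactly $n$ simple modules. Since $h$ preserves $\cS$, one of length $2/m$ contains those of exactly $n/m$. Hence $m$ divides $n$, and only three cases remain:
$$\begin{array}{c|ccc}
\mbox{weights}&(2,2,2,2)&(3,3,3)&(2,4,4)\\\hline
n&6&8&9\\
m&3&4&3
\end{array}$$

The integral quadratic form $Q(w)=\det(w,\bar hw)$ on $\ZZ^2$ is positive definite, with discriminant $(\tr\bar h)^2-4$. So it is equivalent to $a^2+ab+b^2$ if $m=3$, and to $a^2+b^2$ if $m=4$. The \emph{norm} of a phase, or of a tube of that phase, is the value of $Q$ at the corresponding primitive vector. For $m=3$, the smallest norms are $1,3,7$, and each of $1$ and $3$ occurs at three phases in $(0,1]$. For $m=4$, the smallest norms are $1,2,5$, and each of $1$ and $2$ occurs at two phases in $(0,1]$.

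Since $0<d(h)<1$, we have $\chi(X,hX)=\dim\Hom(X,hX)\geq0$ for indecomposable $X$. A tube $\cU$ of $\sD$ is called \emph{admissible} if it has rank at least two and $\chi(X,hX)=0$ for the objects $X$ at its mouth. It is called \emph{occupied} if some shift of it meets $\cS$. Both properties are invariant under $\Gamma$ and under shifts.

We shall need some linear algebra. The space $K_0(\sD)\otimes\mathbb R$ is the $\chi$-orthogonal sum of its $\tau$-fixed subspace and $V={\rm Im}(1-\tau)$. Write $x'$ for the component of $x$ in $V$. By (W5), the form $\chi(x,x)$ is positive definite on $V$, and
\begin{equation}\label{split}
\chi(x,y)=\frac1p\det(v(x),v(y))+\chi(x',y').
\end{equation}
Let $X$ lie at the mouth of a tube $\cU$ of rank $r\geq2$. The vectors $\tau^jX'$, for $j\in\ZZ/r$, have sum zero and satisfy $\chi(\tau^jX',\tau^lX')=\delta_{j,l}-\delta_{j+1,l}$. They span a subspace $V_{\cU}$ of dimension $r-1$. For each fixed phase, $V$ is the $\chi$-orthogonal sum of these subspaces, by a count of dimensions.

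Let $E$ be exceptional, and put $c_j=\chi(\tau^jX',E')$. Let $y=\sum y_l\tau^lX'$ be the component of $E'$ in $V_{\cU}$. Then $c_j=y_j-y_{j+1}$. So $\sum c_j=0$ and $\sum c_j^2=2\chi(y,y)\leq2\chi(E',E')=2$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{bound}
\chi(X',E')^2\leq\frac{2(r-1)}r,\qquad\mbox{with equality only if }E'\in V_{\cU}.
\end{equation}

\begin{Lem}\label{upper}
At most $11$ tubes with phase in $(0,1]$ are admissible.
\end{Lem}

{\it Proof.} Let $X$ lie at the mouth of a tube $\cU$ of rank $r\geq2$ and norm $q$. By (\ref{split}),
\begin{equation}\label{self}
\chi(X,hX)=\frac{pq}{r^2}+\chi(X',hX').
\end{equation}
If $\cU$ is admissible, then $(pq/r^2)^2\leq2(r-1)/r$ by (\ref{bound}). For type $(2,2,2,2)$, this gives $q=1$. For type $(3,3,3)$, it gives $q\in\{1,2\}$. For type $(2,4,4)$, it gives either $r=4$ and $q\in\{1,3\}$, or $r=2$ and $q=1$.

The last possibility does not occur. It would give equality in (\ref{bound}), and so $hX'\in V_{\cU}$. For $Y$ at the mouth of a tube of rank $4$ with the same phase as $X$, formula (\ref{split}) would then give $\chi(Y,hX)=1/2$, which is not an integer.

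In each of the three types we are left with $12$ candidates, and we have to exclude one of them. Fix a phase of norm $q$, and let $X$ run over the mouths of all tubes of that phase and of rank at least two. The map $y\mapsto\sum_X\chi(X',y)X'$ equals $1-\tau^{-1}$ on $V$, as one checks on the vectors $X'$. Hence $\sum_X\chi(X',hX')$ equals $\theta:=\tr_V((1-\tau^{-1})h)$, which is independent of the phase. Summing (\ref{self}), we get
$$s(q):=\sum_X\chi(X,hX)=\theta+q\sum_i\frac p{p_i}.$$

{\it Type $(3,3,3)$.} Here $s(2)=s(1)+3>0$. So some tube of rank $3$ and norm $2$ is not admissible.

{\it Type $(2,4,4)$.} The tubes of rank $2$ and norm $1$ are not admissible, so $s(1)\geq2$. Hence $s(3)=s(1)+8\geq10$. By (\ref{bound}) and (\ref{self}), the tube of rank $2$ contributes at most $2(3+1)=8$ to $s(3)$. So some tube of rank $4$ and norm $3$ is not admissible.

{\it Type $(2,2,2,2)$.} Here $\tau=-1$ on $V$, so $s(1)=2\tr_Vh+4$. The element $\gamma=h^3\nu^{-1}$ preserves phases. So it permutes the simple modules with phase in $(0,2]$, which form a basis of $K_0(\sD)$. The set of simple modules fixed by $\gamma$ is $h$-stable. Hence the trace of $\gamma$ on $K_0(\sD)$ is divisible by $3$. On the two-dimensional $\tau$-fixed subspace, $\gamma$ is the identity, while $h^3=-\gamma$ on $V$. As $h$ preserves a lattice in $V$, we obtain
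$$\tr_Vh\equiv\tr_Vh^3=-\tr_V\gamma\equiv2\pmod3.$$
So $\tr_Vh\neq-2$, and $s(1)\neq0$. Again one of the candidates is not admissible. $\square$

\begin{Lem}\label{lower}
At least $6$ tubes with phase in $(0,1]$ are occupied.
\end{Lem}

{\it Proof.} Let $c$ be the number in question. It is the number of tubes of $\cH$ meeting $\cS_0\cup\cS_1$, and it does not change if the interval $(0,1]$ is translated. The group generated by $h$ and $[1]$ contains an element which moves phases by $1/3$ if $m=3$, and by $1/2$ if $m=4$. So $c$ is divisible by $3$ or by $2$, respectively.

A tube of rank $r$ contains at most $r-1$ members of $\cS_0\cup\cS_1$. Indeed, these form an exceptional sequence, while $\chi$ has rank $r-1$ on the span of the tube. Call the tube \emph{full} if it contains exactly $r-1$ of them. For type $(2,2,2,2)$, we already get $c=6$.

Let $\cU$ be a full tube of rank $r\geq3$, and normalize the model so that $\cU$ consists of torsion sheaves. We show the following.

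\smallskip
$(*)$ {\it There is a simple sheaf $Y_{\cU}\in\cU$ such that every bundle $E\in\cS_0$ is a line bundle with $\Hom(E,Y_{\cU})\neq0$.}

\smallskip
The $r-1$ members of $\cS_0\cup\cS_1$ in $\cU$ have linearly independent classes. So all simple sheaves of $\cU$, except possibly one sheaf $Y_{\cU}$, occur among their composition factors. By Lemma \ref{window}(1), $E$ has no non-zero map to these members. By (W1), it has none to their composition factors, and therefore $\dim\Hom(E,Y_{\cU})=\rk E$. Put $X=\tau^{-1}Y_{\cU}$. Then $\chi(X,E)=-\rk E$, and (\ref{split}) gives $\chi(X',E')=-\frac{r-1}r\rk E$. By (\ref{bound}), $(\rk E)^2\leq2r/(r-1)\leq3$. This proves $(*)$.

\smallskip
{\it Type $(2,4,4)$.} Suppose that $c<6$. Then $c=3$. Since $n=9$, all three tubes are full of rank $4$. Normalize so that their phases are $1/3$, $2/3$ and $1$, and let $\cU$ be the last one. There are three simple modules with phase in $(0,2/3]$. By $(*)$, they are line bundles mapping onto $Y_{\cU}$. Two of them lie in the same tube, so they are $L$ and $\tau^jL$ with $0<j<4$. Then $L$ maps onto both $Y_{\cU}$ and $\tau^{-j}Y_{\cU}$, contrary to (W1).

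\smallskip
{\it Type $(3,3,3)$.} Suppose that $c<6$. Since $n=8$, we have $c=4$, and all four tubes are full. Normalize so that any chosen one of them has phase $1$, and let $w=(0,1)$ be its primitive vector. There is a simple module of phase $1$ or $2$. Applying $h^{-1}$ or $h^{-3}$, we find one of phase $1/2$. Its rank is a multiple of $\det(\bar h^{-1}w,w)=Q(w)$, so $Q(w)=1$ by $(*)$.

Thus all occupied tubes have norm $1$. So two of the four have phase $1$, and two have phase $1/2$. There are two simple modules with phase in $(0,1/2]$, and both have phase $1/2$. By $(*)$, they are line bundles $L$ and $L(\vec x)$ of equal degree, and they have the same simple quotients at two weighted points, say the second and the third. Write $\vec x=\sum l_i\vec x_i+l\vec c$ in the Picard group, where $3\vec x_i=\vec c$ and $0\leq l_i<3$. Then $l_2=l_3=0$, so $\vec x$ is a multiple of $\vec x_1$. It has degree zero, so $\vec x=0$. Hence the two simple modules coincide, a contradiction. $\square$

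\medskip
{\it Proof of Proposition \ref{elliptic}.} Suppose that the image of a tube $\cU$ of $\sD$ meets $\sM(A)$. We show that $\cU$ is admissible. By Lemma \ref{mouth}, it has rank at least two, and $\pi X\in\sM(A)$ for $X$ at its mouth. We have $\pi(hX)\simeq\nu^b\pi X$ for some $b$. So an equivalence that makes $\pi X$ simple also makes $\pi(hX)$ simple. Hence $\StHom_A(\pi X,\pi(hX))$ has dimension one if the two modules are isomorphic, and is zero otherwise. In the former case $X\simeq uhX$ for some $u\in G$, and $u\neq1$ because $d(h)\neq0$. In both cases, (\ref{cover}) gives $\Hom(X,hX)=0$.

If $\cU$ is occupied, then its image meets $\sL(A)$, since $\sL(A)$ is stable under $\Omega^{\pm1}$.

Finally, consider a set of tubes which is stable under $G$ and shifts, and which has $c$ members with phase in $(0,1]$. Counting in an interval whose length is a common multiple of $1$ and $|d(g)|$, we see that it has $c\,|d(g)|$ orbits under $G$. By Lemmas \ref{upper} and \ref{lower}, at most $11|d(g)|$ tubes of $\stmodcat{A}$ meet $\sM(A)$, and at least $6|d(g)|$ meet $\sL(A)$. $\square$

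\subsection{Proof of Theorem \ref{common}}

We have to show that $\Phi(\sL(A))$ meets $\sL(B)$. Both are non-empty subsets of $\sM(B)=\Phi(\sM(A))$. The assertion is symmetric in $A$ and $B$, and it is not affected by composing $\Phi$ with liftable equivalences.

Suppose first that $\sL(B)$ contains no $\tau$-periodic module. Over an elliptic algebra, all simple modules are $\tau$-periodic. So no algebra derived equivalent to $B$ is elliptic. Then $\sL(B)=\sM(B)$ by Proposition \ref{nonelliptic}(2), and we are done.

By symmetry and Lemma \ref{mouth}, we may now assume that each of $\sL(A)$ and $\sL(B)$ contains a module at the mouth of a tube. Let $Y\in\sL(B)$ be such a module. If no algebra derived equivalent to $A$ is elliptic, then $\Phi^{-1}(Y)\in\sL(A)$ by Proposition \ref{nonelliptic}(1), and we are done. The same argument applies with $A$ and $B$ interchanged.

In the remaining case, we may assume that $A$ and $B$ are both elliptic. Consider the finitely many tubes that meet $\sM(B)$. By Proposition \ref{elliptic}, more than half of them meet $\sL(B)$, and more than half of them meet $\Phi(\sL(A))$. So some tube meets both sets. By Lemma \ref{mouth}, its mouth lies in both. $\square$

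\section{Frobenius parts of polynomial growth: Proof of Theorem \ref{main}}\label{sec5}

We now insert Theorem \ref{common} into the induction of Hu and Xi.

\medskip
{\bf Proof of Theorem \ref{main}.} By Theorem \ref{HX}(3), it suffices to prove the following statement. If $A$ and $B$ are self-injective without semisimple direct summands, and $A$ is of polynomial growth, then each stable equivalence of Morita type $\Phi:\stmodcat{A}\ra\stmodcat{B}$ is liftable.

We use induction on the number of simple $A$-modules. Since $\Phi$ decomposes along blocks, we may assume that $A$ and $B$ are connected. If $A$ is representation-finite, then Theorem \ref{HX}(4) applies. Otherwise $A$ and $B$ belong to $\sP$. Derived equivalences preserve $\sP$ and the number of simple modules. So, by Theorem \ref{common}, we may assume that $\Phi$ sends a simple module $S$ to a simple module $S'$.

Then $\Phi$ maps the $\nu$-orbit of $S$ bijectively to that of $S'$. Choose idempotents $e\in A$ and $f\in B$ which annihilate exactly the simple modules in these two orbits. They are $\nu$-stable. If $e=0$, then $\Phi$ is liftable by Theorem \ref{HX}(1). Otherwise, by Theorem \ref{HX}(2), $\Phi$ restricts to a stable equivalence of Morita type between $eAe$ and $fBf$. These algebras are self-injective and have no semisimple direct summands. Moreover, $eAe$ is of polynomial growth and has fewer simple modules than $A$. So the restriction is liftable by induction. By Theorem \ref{HX}(2) and the remark following that theorem, $\Phi$ is liftable. $\square$

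\medskip
{\bf Proof of Corollary \ref{cor}.} (1) If $A$ is of polynomial growth, then so is its Frobenius part. By Theorem \ref{main}, $A$ and $B$ are derived equivalent, so they have equally many simple modules. The number of projective simple modules is invariant under stable equivalences of Morita type between algebras without semisimple direct summands (see \cite[Section 1]{HX2}). The assertion follows.

(2) One implication is Theorem \ref{main}. The other follows from \cite{AR} and \cite{Ri91}. $\square$

\section{Examples and questions}\label{sec6}

In this section, we illustrate the scope of Theorem \ref{main} and its limit.

\medskip
{\bf\noindent Example 1.} The theorem applies to the trivial extensions of all tame hereditary algebras and all tubular algebras, to domestic Brauer graph algebras, and to the preprojective algebras of types $A_5$ and $D_4$. Apart from Brauer tree algebras, all of these are representation-infinite and self-injective, so they are not covered by Theorem \ref{HX}(4).

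The algebra $A$ in Theorem \ref{main} may itself be wild. For instance, let $\Lambda$ be of polynomial growth, and let $M$ be any generator-cogenerator of $\modcat{\Lambda}$. The Frobenius parts of $\Lambda$ and $\End_\Lambda(M)$ are Morita equivalent, by the proof of \cite[Proposition 5.2]{HX2}. So the theorem applies to $\End_\Lambda(M)$ whenever this algebra has no semisimple direct summand.

\medskip
{\bf\noindent Example 2.} The following well-known example shows that polynomial growth cannot be replaced by tameness. Let $k$ have characteristic $2$, and let $P$ be the dihedral group of order $8$. Then $kP$ is tame, local and symmetric. Let $H$ be a non-central subgroup of order $2$, and let $M$ be the kernel of the augmentation $k[P/H]\ra k$ (see \cite{Alp}).

The restrictions of $M$ to the two Klein four-subgroups of $P$ are $\Omega^{-1}k$ and $\Omega k$. So $M$ is endotrivial, and it is not isomorphic to any $\Omega^jk$. The functor $M\otimes_k-$ is a stable autoequivalence of Morita type \cite{Lin}, and it sends $k$ to $M$. On the other hand, a tilting complex over a local algebra is a shifted projective module \cite{RZ}. Hence a stable autoequivalence induced by a derived equivalence sends $k$ to some $\Omega^jk$. So $M\otimes_k-$ does not lift. Further non-liftable equivalences are constructed in \cite{LL2}.

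\medskip
We close with two questions that our arguments leave open.

\smallskip
{\bf Question 1.} Does Theorem \ref{main} hold over every perfect field?

\smallskip
{\bf Question 2.} Is every stable equivalence of Morita type between self-injective algebras of wild canonical or wild tilted type liftable?

\end{document}
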